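\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\pdet}{\operatorname{det}^{+}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
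\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tors}{\operatorname{tors}}

\title{Determinants, Brown measures, and a closing lemma for sofic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the approximation of Fuglede--Kadison determinants and Brown measures of random operators over sofic groups by finite-volume analogs. Both approximations are known to fail along certain residual chains. We show how to repair them. Every locally and empirically convergent sofic model of a finite-state process can be changed on a vanishing proportion of its vertices so that the eigenvalue distributions of countably many given finite-range operators, self-adjoint or not, converge to their Brown measures. After passing to cyclic covers, the normalized determinants of all injective operators in the family converge as well. In particular, every finitely generated sofic group has a sofic approximation along which L\"uck's determinant approximation holds for all injective matrices over its rational group ring. The main tool is a closing lemma for tensor networks which extends the Berger--Wang theorem.
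\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background of results}
A basic question about an equivariant operator on an infinite graph is whether its spectral data can be recovered from finite graphs with the same local structure. For self-adjoint operators there is a well developed theory. It starts with L\"uck's approximation theorem \cite{Luc94} and includes the results of Ab\'ert, Thom and Vir\'ag \cite{ATV} and of Jaikin-Zapirain \cite{Jai19}. Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann \cite{DPS26} brought Austin's local and empirical convergence \cite{Aus16} into the subject. For random self-adjoint operators over sofic groups, they proved weak convergence of the density of states along sofic models, and uniform convergence of its distribution function when the coefficients take finitely many rational values.

These theorems test a spectral measure against bounded functions. Two central problems require the logarithm instead.

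The first is \emph{determinant approximation}: do the normalized determinants of the finite-volume analogs converge to the Fuglede--Kadison determinant? For residual chains this is \cite[Question~13.52]{Luc02}. It is motivated by $\ell^2$-torsion, by the growth of torsion in homology, and by the entropy of algebraic actions. Positive answers are known for rational matrices over virtually cyclic groups, for operators invertible in $\ell^1(G)$ or $C^*(G)$ \cite{DS07,KL11}, for graph Laplacians \cite{Lyo05}, and for F{\o}lner compressions of positive operators over amenable groups \cite{LT14}. We refer to \cite{Hay16,Kam26} for the history. Hayes \cite{Hay16} expected the approximation to fail for general injective operators over sofic groups, and designed his proof of the entropy formula to avoid it. Kammeyer \cite{Kam26} confirmed this expectation. Over the Heisenberg group, the element $1-2a+2b$ has determinant $2$, while its normalized determinants along the congruence subgroups of level $3^i$ are at most $\sqrt[3]{5}$.

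The second problem concerns \emph{non-self-adjoint} operators. Here the density of states is replaced by the Brown measure \cite{Bro86}, whose logarithmic potential is given by Fuglede--Kadison determinants. Boschheidgen \cite{Bos22} showed that limiting eigenvalue distributions can depend on the residual chain, and his example underlies Kammeyer's. Convergence to the Brown measure is known after adding a small dense Gaussian matrix \cite{Sni02}. It is also known for particular random ensembles, see for instance the recent papers \cite{Han26,CKMYZ26,HH26}.

The counterexamples leave open whether the obstruction lies in the group and the operator, or only in the chosen approximation. We show that for Brown measures, and for determinants of injective operators, it lies only in the approximation. This holds for every finitely generated sofic group and every finite-state process with a locally and empirically convergent model. We assume no independence, amenability or spectral gap, and the coefficients may be arbitrary complex numbers.

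\subsection{Description of results}
We describe the setting informally and refer to Section~\ref{sec:prelim} for the definitions. Let $G$ be a quotient of the free group $\F$ on $s_1,\dots,s_d$, let $\cA$ be a finite set, and let $\mu$ be an invariant probability measure on $\cA^G$. A \emph{rule} $H$ is a local prescription such as
\[
(Hu)(v)=\sum_{s\in\{s_1^{\pm1},\dots,s_d^{\pm1}\}}c_s\,u(sv)+F(\rho(v))\,u(v),\qquad c_s\in\C,\quad F\colon\cA\to\C .
\]
Longer hopping ranges, random hopping terms and matrix coefficients are allowed. A rule defines a random operator $\{H^\omega\}$ over $G$, with Fuglede--Kadison determinant $\Det H$ and Brown measure $\beta_H$. It also defines a matrix $H^\rho$ on every finite $\F$-set with a labeling $\rho$ by $\cA$.

We call $H$ \emph{injective} if $H^\omega$ is almost surely injective. We call it \emph{regular} if $H^\rho$ is invertible for every labeled finite $\F$-set. There are only countably many of these, so for every rule $H$ the rule $H-z$ is regular for all but countably many $z\in\C$. A \emph{$k$-modification} of a finite $\F$-set is obtained by deleting at most $k$ vertices, adding at most $k$ vertices, and joining the loose ends by new edges. We abbreviate local and empirical convergence as le-convergence.

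\medskip
\noindent{\bf Theorem A.} {\em Let $(V_n,\sigma_n,\mu_n)$ be an le-convergent sofic model of $(G,\cA,\mu)$, and let $\cH$ be a countable set of rules. Then there is an le-convergent sofic model $(V_n',\sigma_n',\mu_n')$ of the same process, with $(V_n',\sigma_n')$ an $o(|V_n|)$-modification of $(V_n,\sigma_n)$, such that the following holds for all $H\in\cH$ and all choices of $\rho_n\in\supp\mu_n'$.
\begin{enumerate}
\item[\textup{(i)}] The empirical eigenvalue distribution of $H^{\rho_n}$ converges weakly to $\beta_H$.
\item[\textup{(ii)}] If $H$ is injective and regular, then $|\det H^{\rho_n}|^{1/|V_n'|}\to\Det H$.
\end{enumerate}}
\medskip

Kammeyer's element is regular, because all its finite determinants are odd. So his counterexample disappears after changing a vanishing proportion of each congruence quotient. For $G=\F$, every ergodic process has an le-convergent model by \cite{Bow03} and \cite[Proposition~A]{DPS26}, and our modifications are again actions of $G$. In that case Theorem~A yields periodic approximants which recover the Brown measure.

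Regularity can be dropped if we allow covers. We write $\pdet$ for the product of the non-zero singular values of a matrix.

\medskip
\noindent{\bf Theorem B.} {\em In the situation of Theorem~A, there is an le-convergent sofic model $(V_n',\sigma_n',\mu_n')$, with $(V_n',\sigma_n')$ a cyclic cover of an $o(|V_n|)$-modification of $(V_n,\sigma_n)$, which satisfies \textup{(i)} and
\[
\lim_{n\to\infty}\big(\pdet H^{\rho_n}\big)^{1/|V_n'|}=\Det H
\]
for every injective $H\in\cH$ and all $\rho_n\in\supp\mu'_n$. If such an $H$ has coefficients in $\Z$, then also $|\tors\coker_\Z H^{\rho_n}|^{1/|V_n'|}\to\Det H$.}
\medskip

For a random Schr\"odinger operator with integrated density of states $N$, this gives convergence to $\int\log|x-E|\,dN(x)$ at any countable set of energies $E$ where $N$ is continuous. For the one-letter alphabet it gives the following statement, in which $\sigma(A)=\sum_gA_g\otimes\sigma(g)$ for $A=\sum_gA_gg$.

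\medskip
\noindent{\bf Corollary C.} {\em Every finitely generated sofic group $G$ has a sofic approximation $\sigma_n\colon G\to\operatorname{Sym}(V_n)$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For every square matrix $A$ over $\overline\Q[G]$, the empirical eigenvalue distribution of $\sigma_n(A)$ converges to the Brown measure of $A$.
\item[\textup{(ii)}] For every matrix $A$ over $\overline\Q[G]$ which is injective on $\ell^2$, we have $(\pdet\sigma_n(A))^{1/|V_n|}\to\Det A$.
\item[\textup{(iii)}] For every square matrix $A$ over $\Z[G]$ which is injective on $\ell^2$, we have $|\tors\coker_\Z\sigma_n(A)|^{1/|V_n|}\to\Det A$.
\end{enumerate}
The field $\overline\Q$ may be replaced by any countable subfield of $\C$.}
\medskip

These results come from a finite and quantitative statement, in which neither $G$ nor $\mu$ appears. In a \emph{signed} graph, hopping across a negative edge produces a factor $-1$.

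\medskip
\noindent{\bf Theorem D.} {\em For every rule $H$ there is a constant $C$ with the following property. Let $X$ be a labeled $\F$-set with $n$ points, let $1\le j\le n$, and let $P_j$ be the product of all but the $j$ smallest singular values of $H^X$. Then $X$ has a signed $Cj$-modification $Y$, with at most $C$ negative edges, such that
\[
|\det H^Y|\ \ge\ \exp\big(-Cj\log(2+n/j)\big)\,P_j .
\]
If $H$ is regular, then $Y$ can be chosen without negative edges.}
\medskip

The order $j\log(2+n/j)$ is optimal, see Example~\ref{exa:sharp}. If matrix entries could be changed freely, Theorem~D would follow by choosing a large minor; perturbations of the matrix are used in \cite{Hay16}. The difficulty is that only the graph and its labels may change, and that the rule is applied at the new vertices too. We write the determinant as a tensor network, cut the network open, and show that it can be closed again with few vertices and little cancellation. This closing lemma, Theorem~\ref{thm:closing}, holds for arbitrary tensors. On paths it contains the Berger--Wang theorem \cite{BW92}, and it is close in spirit to Kalinin's periodic approximation of Lyapunov exponents \cite{Kal11}.

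We point out the limits of these results. The determinant statements do not cover operators with a kernel. The modifications depend on the family $\cH$, and for non-free $G$ they are in general not actions of $G$. We do not know whether the covers in Theorem~B are necessary.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology. The closing lemma is proved in Section~\ref{sec:closing}. We apply it to determinants in Section~\ref{sec:finite}, which contains the proof of Theorem~D. Theorems~A and~B and Corollary~C are deduced in Section~\ref{sec:approx}. An estimate from invariant theory, needed for the closing lemma, is proved in the supplementary Section~\ref{sec:supplement}.

\section{Preliminaries}\label{sec:prelim}

We collect the definitions and the easy half of the approximation problem.

\subsection{Graphs}
Let $S=\{s_1^{\pm1},\dots,s_d^{\pm1}\}$, and let $B_r\subseteq\F$ be the set of words of length at most $r$. A \emph{graph} is a finite set $V$ with an action $\sigma$ of $\F$, written $v\mapsto wv$. It has a directed edge from $v$ to $s_iv$ for all $v$ and $i$. We allow the empty graph, on which all determinants are $1$. A \emph{labeled graph} is a triple $X=(V,\sigma,\rho)$ with $\rho\in\cA^V$. We put $|X|=|V|$ and
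\[
\Pi_v\rho=(\rho(wv))_{w\in\F}\in\cA^\F,\qquad P_\rho=\frac1{|V|}\sum_{v\in V}\delta_{\Pi_v\rho}.
\]

A \emph{$k$-modification} of $X$ is a labeled graph obtained by deleting at most $k$ vertices with their incident edges, and then adding at most $k$ labeled vertices and some edges. The remaining old vertices keep their labels. For fixed $r$, only $O(k)$ vertices have their $r$-neighborhood affected.

\subsection{Processes and sofic models}
Fix a surjection $\pi\colon\F\to G$. A \emph{sofic approximation} is a sequence of graphs $(V_n,\sigma_n)$ with $|V_n|\to\infty$ such that the proportion of vertices fixed by $w\in\F$ tends to $1$ if $\pi(w)=e$, and to $0$ otherwise. Composing $\sigma_n$ with a section of $\pi$ gives a sofic approximation in the usual sense. Conversely, a usual sofic approximation defines one in our sense through the images of the generators.

A \emph{process} $(G,\cA,\mu)$ is a probability measure $\mu$ on $\cA^G$ which is invariant under the shifts $(h.\omega)(g)=\omega(gh)$. We regard it as a measure on $\cA^\F$ by means of $\omega\mapsto\omega\circ\pi$. Enumerate the cylinder sets of $\cA^\F$ as $O_1,O_2,\dots$, and metrize weak-$*$ convergence by
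\[
D(\nu,\nu')=\sum_{i\ge1}2^{-i}|\nu(O_i)-\nu'(O_i)|.
\]

\begin{defn}[Austin \cite{Aus16}]
An \emph{le-convergent sofic model} of $(G,\cA,\mu)$ is a sofic approximation $(V_n,\sigma_n)$ together with probability measures $\mu_n$ on $\cA^{V_n}$ such that
\[
\frac1{|V_n|}\sum_{v\in V_n}D\big((\Pi_v)_*\mu_n,\mu\big)\to0
\qquad\text{and}\qquad
D(P_\rho,\mu)\to0\ \text{ in $\mu_n$-probability.}
\]
\end{defn}

These are the ergodically sofic models of \cite{DPS26}. For ergodic $\mu$ the first condition implies the second \cite[Corollary~5.7]{Aus16}. We call a sequence of labeled graphs $(V_n,\sigma_n,\rho_n)$ \emph{typical} if $(V_n,\sigma_n)$ is a sofic approximation and $P_{\rho_n}\to\mu$. This property is preserved under $o(|V_n|)$-modifications, and when each graph is replaced by a disjoint union of copies of itself.

\subsection{Operators}
\begin{defn}[Rules]
A \emph{rule} of size $m$ and range $r\ge1$ is a family $H=(h_w)_{w\in B_r}$ of maps $h_w\colon\cA^\F\to M_m(\C)$ which depend only on the coordinates in $B_r$. On a labeled graph $X=(V,\sigma,\rho)$ it defines the matrix $H^X=H^\rho$ given by
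\[
(H^Xu)(v)=\sum_{w\in B_r}h_w(\Pi_v\rho)\,u(wv),\qquad u\colon V\to\C^m .
\]
For $\omega\in\cA^G$, the same formula with $V=G$ defines the operator $H^\omega$ on $\ell^2(G;\C^m)$.
\end{defn}

Every continuous operator of \cite{DPS26} over a finite alphabet which takes finitely many values comes from a rule. We do not require self-adjointness. Rules are closed under sums, products, adjoints and direct sums, and all operators defined by $H$ have norm at most $\sum_w\max\|h_w\|$.

\subsection{Determinants and Brown measures}
The family $\{H^\omega\}$ belongs to the finite von Neumann algebra $M_m(L^\infty(\mu)\rtimes G)$, with trace $\Tr_\mu H=\int\tr H^\omega(e,e)\,d\mu(\omega)$. Let $\nu_H$ be the spectral measure of $|H|$ with respect to this trace. It has mass $m$, and $H$ is injective if and only if $\nu_H(\{0\})=0$. The \emph{Fuglede--Kadison determinant} is
\[
\Det H=\exp\int_{(0,\infty)}\log t\,d\nu_H(t)\in[0,\infty).
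\]
By Brown's theorem \cite{Bro86}, there is a unique compactly supported probability measure $\beta_H$ on $\C$, the \emph{Brown measure}, such that
\begin{equation}\label{eq:brown}
u_H(z):=m\int\log|z-\lambda|\,d\beta_H(\lambda)=\int_{[0,\infty)}\log t\,d\nu_{H-z}(t)\qquad\text{for all }z\in\C .
\end{equation}
The function $u_H$ is finite almost everywhere. Wherever it is finite, $H-z$ is injective and $u_H(z)=\log\Det(H-z)$.

The following lemma is standard.

\begin{lem}\label{lem:upper}
Let $(X_n)$ be typical and let $H$ be a rule. Then the counting measure of the singular values of $H^{X_n}$, divided by $|X_n|$, converges weakly to $\nu_H$. Moreover,
\[
\limsup_{n\to\infty}\frac1{|X_n|}\log\pdet H^{X_n}\le\log\Det H .
\]
\end{lem}

\begin{proof}
Let $(g_w)$ be the coefficients of the rule $(H^*H)^k$. Its trace on $X_n$, divided by $|X_n|$, is
\[
\frac1{|X_n|}\sum_w\ \sum_{v:\,wv=v}\tr g_w(\Pi_v\rho_n).
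\]
This tends to $\sum_{\pi(w)=e}\int\tr g_w\,d\mu=\Tr_\mu(H^*H)^k$. The norms are uniformly bounded, so weak convergence follows. If $\eta\in(0,1)$ is not an atom of $\nu_H$, then discarding the singular values in $(0,\eta]$ bounds the upper limit by $\int_{(\eta,\infty)}\log t\,d\nu_H$. Now let $\eta\to0$.
\end{proof}

\section{A closing lemma for tensor networks}\label{sec:closing}

In this section we prove that a tensor network with few open legs can be closed without much cancellation. Determinants require anticommuting variables, so we work with $\Z/2$-graded spaces and the Koszul rule: interchanging two odd vectors produces a factor $-1$. Ordinary tensors are the special case in which all odd parts vanish. The letter $C$ denotes constants which depend only on the given tensors and may change from line to line.

\subsection{Networks}
A \emph{tensor system} consists of the following data.
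\begin{itemize}
\item Finitely many edge types $\theta$, each with a finite-dimensional graded Hilbert space $W_\theta=W_\theta^0\oplus W_\theta^1$.
\item Finitely many vertex types $\tau$, each with a finite list of \emph{legs}. A leg has an edge type $\theta$ and is either outgoing, with space $W_\theta$, or incoming, with space $W_\theta^*$.
\item For each $\tau$, an even element $T_\tau$ of the tensor product of the spaces of its legs.
\end{itemize}

A \emph{network} $N$ is a finite set of typed vertices together with a partial matching of outgoing legs to incoming legs of the same type. The matched pairs are the \emph{edges}, and the other legs are \emph{open}. In a \emph{signed} network some edges are marked as negative.

The \emph{value} $\Psi(N)=\Psi(N;T)$ is obtained by placing $T_\tau$ at each vertex of type $\tau$ and contracting along the edges. On each negative edge we insert the parity operator $J$, which is $1$ on even vectors and $-1$ on odd vectors. The value lies in the tensor product of the spaces of the open legs, and its Hilbert space norm does not depend on their order. If $N$ is \emph{closed}, that is, has no open legs, the value is a number $Z(N)=Z(N;T)$.

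For a set $R$ of vertices, $N\setminus R$ denotes the network with these vertices deleted. Legs that were joined to them become open. Putting back one vertex applies a linear map to boundedly many tensor factors. Hence
\begin{equation}\label{eq:delete}
\|\Psi(N)\|\le C^{|R|}\,\|\Psi(N\setminus R)\|.
\end{equation}
This remains true if the vertices of $R$ carry other tensors, even or odd, taken from a fixed finite set. In particular, $|Z(N)|\le C^n$ for a closed network with $n$ vertices.

\begin{thm}[Closing lemma]\label{thm:closing}
For every tensor system there is a constant $C$ with the following property. Let $N$ be an unsigned network with at most $n$ vertices and at most $k$ open legs, where $k\ge1$. Then one can delete at most $Ck$ vertices, add at most $Ck$ vertices, and add edges of which at most $C$ are negative, to obtain a closed network $N'$ with
\[
|Z(N')|\ge\exp\big(-Ck\log(2+n/k)\big)\,\|\Psi(N)\|.
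\]
\end{thm}

\begin{rem}
Let the tensors be finitely many ordinary square matrices. The value of a path is then a matrix product, and the value of a closed network is a product of traces. Theorem~\ref{thm:closing} with $k=2$ bounds the norm of a product of length $n$ by $(2+n)^C$ times a product of boundedly many traces of total length $n+O(1)$. This implies the equality of the joint and the generalized spectral radius \cite{BW92}.
\end{rem}

\subsection{Closed orbits and caps}
The tuple $T=(T_\tau)$ is a point of a finite-dimensional representation $\cR$ of the reductive group
\[
\cG=\prod_\theta \mathrm{GL}(W_\theta^0)\times \mathrm{GL}(W_\theta^1).
\]
For every signed network $N$, the map $T\mapsto\Psi(N;T)$ is polynomial and $\cG$-equivariant. We use two classical facts, see \cite{Kem78,PV94}. First, by the Hilbert--Mumford theorem there is a one-parameter subgroup $g\colon\C^*\to\cG$ such that
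\[
T^0=\lim_{t\to0}g(t)T
\]
exists and has a closed orbit. Second, by Matsushima's theorem the stabilizer $\cS$ of $T^0$ is reductive. Equivariance shows that $\Psi(N;T^0)$ is $\cS$-invariant. It also gives
\begin{equation}\label{eq:sameZ}
Z(N;T)=Z(N;T^0)\qquad\text{for every closed signed network }N .
\end{equation}

A \emph{cap} for a list of open legs consists of finitely many new vertices and signed edges which match all the given legs and all legs of the new vertices. Two of the given legs may be joined directly. Once tensors are placed at its vertices, a cap defines a linear form on the tensor product of the given leg spaces.

The next lemma is a graded version of an argument of Draisma and Regts \cite{DR13}, see also \cite{Sch08}. The passage to a closed orbit also underlies the minimal canonical form of \cite{AMN22}.

\begin{lem}\label{lem:caps}
Let $E=E_1\otimes\dots\otimes E_p$ be a tensor product of leg spaces. Every $\cS$-invariant linear form $b$ on $E$ is a linear combination of caps carrying the tensors $T^0$.
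\end{lem}

\begin{proof}
The assignment $hT^0\mapsto b\circ h^{-1}$ is an equivariant morphism from the closed orbit $\cG T^0\cong\cG/\cS$ to $E^*$. Extend it to a polynomial map on $\cR$ and apply the Reynolds operator. This gives a $\cG$-invariant polynomial $P$ on $\cR\times E$, linear in the second variable, with $P(T^0,\cdot)=b$.

Split $P$ into parts which are homogeneous in each $T_\tau$, and polarize. Each part becomes an invariant linear form on a tensor product of leg spaces. Now decompose every leg space into its even and odd part. By the first fundamental theorem for general linear groups, the form is a combination of complete contractions, each pairing the factors $W_\theta^\epsilon$ with the factors $(W_\theta^\epsilon)^*$. In such a contraction all legs have a definite parity. So up to an overall sign it is the graded contraction with one of the projections $(1\pm J)/2$ on each edge. Expanding the projections gives a combination of caps.
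\end{proof}

\subsection{Reducing the number of negative edges}
Let $W=W^0\oplus W^1$ with $\dim W^0=a$ and $\dim W^1=b$. The symmetric group $\mathfrak S_\ell$ acts on $W^{\otimes\ell}$ by the Koszul rule. For $I\subseteq\{1,\dots,\ell\}$ let $J_I$ act as $J$ on the factors in $I$ and as the identity on the others. The following lemma uses the branching argument behind the hook theorem of Berele and Regev \cite{BR87}.

\begin{lem}\label{lem:signs}
There is a constant $C$, depending only on $a$ and $b$, such that for all $\ell\ge1$
\[
J^{\otimes\ell}=\sum_{\gamma\in\mathfrak S_\ell}\ \sum_{|I|\le ab}c_{\gamma,I}\,\gamma J_I\qquad\text{with}\qquad\sum_{\gamma,I}|c_{\gamma,I}|\le C^\ell .
\]
\end{lem}

\begin{proof}
The operator $\Phi=\sum_i(1-J_{\{i\}})/2$ counts the odd factors. It commutes with $\mathfrak S_\ell$, and $J^{\otimes\ell}=(-1)^\Phi$. Its eigenspace for the eigenvalue $f$ is induced from the representation $(W^0)^{\otimes(\ell-f)}\otimes(W^1)^{\otimes f}$ of $\mathfrak S_{\ell-f}\times\mathfrak S_f$. The first factor contains only irreducible representations whose partitions have at most $a$ rows. The second is a sum of representations induced from the sign characters of subgroups $\mathfrak S_{f_1}\times\dots\times\mathfrak S_{f_b}$.

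By Pieri's rule, a partition $\lambda$ occurring in this eigenspace arises from a partition of $\ell-f$ with at most $a$ rows by adding $b$ vertical strips. Therefore
\[
0\le\lambda_1+\dots+\lambda_a-(\ell-f)\le ab .
\]
So on the $\lambda$-isotypic component of $W^{\otimes\ell}$, the eigenvalues of $\Phi$ lie among $ab+1$ consecutive integers in $[0,\ell+ab]$. Let $q_\lambda$ be the polynomial of degree at most $ab$ which interpolates $(-1)^f$ at these integers. Then
\[
J^{\otimes\ell}=\sum_\lambda p_\lambda\,q_\lambda(\Phi),\qquad p_\lambda=\frac{\dim\lambda}{\ell!}\sum_\gamma\chi_\lambda(\gamma)\gamma,
\]
where $\lambda$ runs over the partitions occurring in $W^{\otimes\ell}$.

By Lagrange's formula, $q_\lambda(\Phi)$ is a combination of operators $J_I$ with $|I|\le ab$, and its coefficients have $\ell^1$-norm at most $(ab+1)(2\ell+ab)^{ab}$. The coefficients of $p_\lambda$ have $\ell^1$-norm at most $\dim\lambda$, because $|\chi_\lambda|^2$ has mean one. Finally, $\sum_\lambda\dim\lambda\le(a+b)^\ell$.
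\end{proof}

\subsection{Proof of the closing lemma}
\begin{proof}[Proof of Theorem~\ref{thm:closing}]
If $\Psi(N)=0$ the estimate is trivial, but we still need some closed network. We treat this case at the end and assume first that $\Psi(N)\ne0$.

\smallskip
\emph{Step 1: replacing $T$ by $T^0$.}
Decompose $T_\tau=\sum_{i\ge0}T_\tau^i$ into components with $g(t)T_\tau^i=t^iT_\tau^i$. Negative weights do not occur because the limit $T^0$ exists. For a function $\mathbf i$ from the vertices of $N$ to $\N_0$, let $\Psi_{\mathbf i}$ be the value of $N$ when each vertex $v$ carries the component of weight $\mathbf i(v)$. Write $|\mathbf i|=\sum_v\mathbf i(v)$. Then
\[
\sum_{\mathbf i}t^{|\mathbf i|}\Psi_{\mathbf i}=\Psi(N;g(t)T)=g(t)\Psi(N;T).
\]
Let the integer $L\ge1$ bound the absolute values of the weights of $g$ on the spaces $W_\theta$. The right-hand side involves at most $k$ legs, so it has degree at most $Lk$ in $t$. It follows that
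\[
\Psi(N;T)=\sum_{|\mathbf i|\le Lk}\Psi_{\mathbf i}.
\]
This sum has at most $\binom{n+Lk}{Lk}\le\exp(Ck\log(2+n/k))$ terms. Choose a term of largest norm, and let $R$ be the support of its index $\mathbf i$. Then $|R|\le Lk$, and all vertices outside $R$ carry $T^0$. By \eqref{eq:delete}, the tensor $\Psi_0=\Psi(N\setminus R;T^0)$ satisfies
\begin{equation}\label{eq:step1}
\|\Psi_0\|\ge\exp\big(-Ck\log(2+n/k)\big)\,\|\Psi(N;T)\| .
\end{equation}
The network $N\setminus R$ has $k'\le Ck$ open legs. If $k'=0$, we are done by \eqref{eq:sameZ}.

\smallskip
\emph{Step 2: closing with small caps.}
Among the $2^{k'}$ components of $\Psi_0$ in which every leg has a definite parity, let $\Psi_1$ be one of largest norm. It is $\cS$-invariant and $\|\Psi_1\|\ge2^{-k'}\|\Psi_0\|$. We regard it as an element of $U^{\otimes k'}$, where $U=\bigoplus_\theta(W_\theta\oplus W_\theta^*)$. Proposition~\ref{prop:invariants} provides a partition of the legs into blocks $I$, and $\cS$-invariant multilinear forms $b_I$ from a fixed finite set, such that
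\[
\Big|\Big(\bigotimes_Ib_I\Big)(\Psi_1)\Big|\ge C^{-k'}\|\Psi_1\| .
\]

Restrict each $b_I$ to the leg spaces and parities which occur in $\Psi_1$, and extend it by zero to the other parities of these legs. The resulting forms are $\cS$-invariant and again belong to a fixed finite set. Contracting them with $\Psi_0$ gives the number above up to a sign, since the Koszul signs are determined by the parities.

By Lemma~\ref{lem:caps}, each of these finitely many forms is a fixed combination of caps. Expanding the product over the blocks gives a combination of closed networks, with coefficients of $\ell^1$-norm at most $C^{k'}$. So one of these networks, say $N''$, satisfies
\[
|Z(N'';T)|=|Z(N'';T^0)|\ge C^{-k'}\|\Psi_0\|,
\]
where we used \eqref{eq:sameZ}. It arises from $N\setminus R$ by adding at most $Ck'$ vertices and at most $Ck'$ signed edges.

\smallskip
\emph{Step 3: removing most of the signs.}
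Fix an edge type $\theta$, and suppose that $N''$ has $\ell\ge1$ negative edges of this type. Replacing the operator $J^{\otimes\ell}$ on these edges by an arbitrary even operator on $W_\theta^{\otimes\ell}$ makes the value of the network a linear function of that operator. At $\gamma J_I$, this function is the value of the network in which the $\ell$ edges are rematched according to $\gamma$ and only those indexed by $I$ are negative. By Lemma~\ref{lem:signs}, one such network with $|I|\le\dim W_\theta^0\dim W_\theta^1$ has a value of modulus at least $C^{-\ell}|Z(N'')|$.

We do this for each edge type in turn. Only new edges are changed, and the total loss is a factor $C^{k'}$. Together with \eqref{eq:step1} this proves the theorem when $\Psi(N)\neq0$.

If $\Psi(N)=0$, apply what we have proved to the system with the same types, one-dimensional even spaces, and all tensors equal to $1$. This gives a closed network of the required form.
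\end{proof}

\section{Removing small singular values}\label{sec:finite}

This section contains the proof of Theorem~D. We fix a rule $H$ of size $m$ and range $r$, and all constants depend only on $H$.

\subsection{Signs and cyclic covers}
A \emph{signed} labeled graph $Y=(V,\sigma,\rho)$ has some of its edges marked as negative. For $v\in V$ and $w\in\F$, follow the path from $v$ to $wv$ described by $w$. Let $c(v,w)$ be the number of negative edges crossed forwards minus the number crossed backwards. For $t\in\C^*$ put
\[
(H^Y(t)u)(v)=\sum_{w\in B_r}t^{c(v,w)}h_w(\Pi_v\rho)\,u(wv),\qquad H^Y=H^Y(-1),\qquad p(t)=\det H^Y(t).
\]
Suppose that $H^Y$ is invertible, so that $p$ is a non-zero Laurent polynomial. Write $p(t)=c_0t^\ell\prod_\alpha(t-\alpha)$ with non-zero roots $\alpha$, and let $M(p)=|c_0|\prod_\alpha\max(1,|\alpha|)$ be its Mahler measure. If $Y$ has $k$ negative edges, then at most $Ck$ rows of $H^Y(t)$ depend on $t$. So $p$ has at most $Ck$ non-zero roots, and
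\begin{equation}\label{eq:mahler}
M(p)\ge2^{-Ck}|p(-1)|=2^{-Ck}|\det H^Y| .
\end{equation}

The \emph{cyclic cover} $Y[q]$ is the unsigned graph $V\times\Z/q$ with the action $w(v,a)=(wv,a+c(v,w))$ and the labels $\rho(v)$. Fourier transform in $a$ gives an orthogonal decomposition
\[
H^{Y[q]}\cong\bigoplus_{\zeta^q=1}H^Y(\zeta).
\]

\begin{lem}\label{lem:cover}
If $H^Y$ is invertible, there is an infinite set of primes $q$ along which
\[
\big(\pdet H^{Y[q]}\big)^{1/q}\to M(p).
\]
If $H$ has coefficients in $\Z$, then also $|\tors\coker_\Z H^{Y[q]}|^{1/q}\to M(p)$. One set of primes can be used for finitely many rules at once.
\end{lem}

\begin{proof}
Let $\alpha\ne1$ have modulus one. Suppose that two distinct primes $q,q'\in[x,2x]$ satisfy $|\alpha^q-1|<x^{-2}$ and $|\alpha^{q'}-1|<x^{-2}$. Write $1=aq+a'q'$ with $|a|,|a'|\le2x$. Then $|\alpha-1|\le4/x$, which is false for large $x$. So each root excludes at most one prime in $[x,2x]$. Hence infinitely many primes $q$ satisfy $|\alpha^q-1|\ge q^{-2}$ for all roots $\alpha\neq1$ of modulus one of finitely many given polynomials.

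For $\alpha\ne1$ the product of $|\zeta-\alpha|$ over the non-trivial $q$-th roots of unity is $|\alpha^q-1|/|\alpha-1|$, and for $\alpha=1$ it is $q$. Along the chosen primes we therefore have
\[
\Delta_q:=\prod_{\zeta^q=1,\ \zeta\ne1}|p(\zeta)|\neq0,\qquad\Delta_q^{1/q}\to M(p).
\]
The first claim follows, since $\pdet H^{Y[q]}=\Delta_q\pdet H^Y(1)$.

Now let the coefficients be integers. The integer-valued functions which are constant on the fibers of the cover form an invariant primitive sublattice. The operator acts on it as $H^Y(1)$, and on the quotient with determinant $\pm\Delta_q$. By the snake lemma, $Q=\coker_\Z H^Y(1)$ is a subgroup of index $\Delta_q$ in $\widetilde Q=\coker_\Z H^{Y[q]}$.

The deck group acts trivially on $\widetilde Q\otimes\Q=Q\otimes\Q$. So for $y\in\widetilde Q$, the element $qy$ agrees modulo torsion with the sum of the translates of $y$, and this sum lies in $Q$. Hence $Q/\tors Q$ has index at most $q^{m|V|}$ in $\widetilde Q/\tors\widetilde Q$. We obtain
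\[
q^{-m|V|}\Delta_q\le|\tors\widetilde Q|\le|\tors Q|\,\Delta_q,
\]
and the second claim follows.
\end{proof}

\subsection{Determinants as networks}
The next lemma combines the Grassmann integral formula for a determinant with the usual recoding of local patterns as vertex types.

\begin{lem}\label{lem:network}
There is a tensor system, depending only on $H$, and for each signed labeled graph $Y$ a closed network $N(Y)$ with the same vertices, edges and signs, such that the following holds.
\begin{enumerate}
\item[\textup{(i)}] The type of a vertex $v$ is the pattern $\Pi_v\rho|_{B_r}$, and every closed signed network is of the form $N(Y)$.
\item[\textup{(ii)}] $Z(N(Y))=\det H^Y$.
\item[\textup{(iii)}] Let $R$ be a set of vertices. Every minor of $H^Y$ obtained by deleting rows and columns that belong to vertices of $R$ has modulus at most $C^{|R|}\|\Psi(N(Y)\setminus R)\|$.
\end{enumerate}
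\end{lem}

\begin{proof}
\emph{Types.} The vertex types are the patterns $\tau\in\cA^{B_r}$. Put $D_i=\{w\in B_r:ws_i\in B_r\}$. The edge types are the pairs $(i,\xi)$ with $\xi\in\cA^{D_i}$. For each $i$, a vertex of type $\tau$ has an outgoing leg of type $(i,\tau(\cdot\,s_i)|_{D_i})$ and an incoming leg of type $(i,\tau|_{D_i})$. In a labeled graph these types match along the edges, which defines $N(Y)$.

Conversely, the edges of a closed network define permutations $s_1,\dots,s_d$ of its vertices. Write $\tau_v$ for the type of $v$. Matching of edge types gives $\tau_v(ws)=\tau_{sv}(w)$ whenever $s\in S$ and $w,ws\in B_r$. By induction on the length of $w$ we get $\tau_v(w)=\tau_{wv}(e)$. So the labeling $\rho(v)=\tau_v(e)$ has the prescribed patterns. This proves (i).

\smallskip
\emph{Reduction to nearest neighbors.} Define an operator $\widehat H$ on tuples $u=(u_w)_{w\in B_r}$ of functions $V\to\C^m$ by
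\[
(\widehat Hu)_e(v)=\sum_{w\in B_r}h_w(\Pi_v\rho)\,u_w(v),\qquad
(\widehat Hu)_{ws}(v)=u_{ws}(v)-(-1)^{c(v,s)}u_w(sv).
\]
Here $ws$ runs over the non-trivial reduced words in $B_r$, with last letter $s$. The block of $\widehat H$ indexed by the non-trivial words is unipotent. The corresponding equations are solved by $u_w(v)=(-1)^{c(v,w)}u_e(wv)$, so the Schur complement of this block is $H^Y$. Thus $\det\widehat H=\det H^Y$, and the same holds for minors which delete only rows and columns of the $e$-block. Moreover,
\[
(\widehat Hu)(v)=A_{\tau_v}u(v)+\sum_{s\in S}(-1)^{c(v,s)}A_s\,u(sv)
\]
with fixed square matrices $A_\tau$ and $A_s$ of size $m'=m|B_r|$.

\smallskip
\emph{Tensors.} Let $\Lambda$ be the Grassmann algebra on the odd generators $\bar\psi_a,\psi_a$, $1\le a\le m'$. Let $\int\colon\Lambda\to\C$ extract the coefficient of $\prod_a\bar\psi_a\psi_a$. With one copy of $\Lambda$ for each vertex, we have
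\[
\det\widehat H=\int\exp(\bar\psi\widehat H\psi).
\]
The integrand is a product of commuting even factors. There is a factor $\exp(\bar\psi_vA_{\tau_v}\psi_v)$ for each vertex. For each positive edge from $v$ to $v'=s_iv$ there is a factor
\[
\exp\big(\bar\psi_vA_{s_i}\psi_{v'}+\bar\psi_{v'}A_{s_i^{-1}}\psi_v\big).
\]
It is the image of a fixed even element $\kappa_i\in\Lambda\otimes\Lambda$ when the two tensor factors are sent to the copies at $v$ and $v'$. This is also correct for loops. For a negative edge, $\kappa_i$ is replaced by $(1\otimes J)\kappa_i$.

Hence $\det\widehat H$ is the graded contraction of these edge elements with the even forms
\[
\varphi_\tau(y_1\otimes\dots\otimes y_{2d})=\int\exp(\bar\psi A_\tau\psi)\,y_1\cdots y_{2d},\qquad y_1,\dots,y_{2d}\in\Lambda,
\]
placed at the vertices. Take $W_\theta=\Lambda$ for all edge types. Let $T_\tau$ be the contraction of $\varphi_\tau$ with the first factors of $\kappa_1,\dots,\kappa_d$. This proves (ii).

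The minor with the rows in $I$ and the columns in $I'$ deleted is
\[
\pm\int\prod_{a\in I}\bar\psi_a\prod_{a'\in I'}\psi_{a'}\,\exp(\bar\psi\widehat H\psi).
\]
The additional monomials change only the tensors at the vertices of $R$, and the new tensors come from a fixed finite set. So (iii) follows from \eqref{eq:delete}.
\end{proof}

\subsection{Proof of Theorem D}
\begin{proof}
By the Cauchy--Binet formula, the squared moduli of the minors of $H^X$ of order $mn-j$ add up to the elementary symmetric function of that order in the squared singular values. This sum is at least $P_j^2$. So one of the minors has modulus at least $P_j/\binom{mn}j$. Its deleted rows and columns belong to a set $R$ of at most $2j$ vertices. By Lemma~\ref{lem:network}(iii),
\[
\|\Psi(N(X)\setminus R)\|\ge\exp\big(-Cj\log(2+n/j)\big)\,P_j .
\]
The network $N(X)\setminus R$ has at most $4dj$ open legs. Close it by Theorem~\ref{thm:closing}. By Lemma~\ref{lem:network}(i), the result is $N(Y)$ for a signed $Cj$-modification $Y$ of $X$. It has at most $C$ negative edges, all of them new. Lemma~\ref{lem:network}(ii) gives the asserted inequality.

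\smallskip
Now let $H$ be regular. If $\det H^Y=0$, we simply forget the signs. Otherwise, cut all negative edges of $N(Y)$. This leaves an unsigned network $N^\circ$ with at most $2C$ open legs, so only finitely many lists of legs can occur. We show that a bounded unsigned cap closes $N^\circ$ with a bounded loss.

Fix the list of legs. Let $\mathcal V$ be the span of the values of all unsigned networks with these open legs. Let $\mathcal V_0\subseteq\mathcal V$ be the subspace annihilated by all unsigned caps. Here all vertices carry the original tensors $T$. Choose unsigned networks $N_1,\dots,N_a$ whose values form a basis of $\mathcal V/\mathcal V_0$, and unsigned caps $b_1,\dots,b_a$ which form a basis of the dual space. These choices depend only on $H$ and the list of legs. We can therefore write
\[
\Psi(N^\circ)\equiv\sum_ix_i\Psi(N_i)\pmod{\mathcal V_0},\qquad\sum_i|x_i|\le C\max_i|b_i(\Psi(N^\circ))| .
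\]

The unsigned network $N(Y[q])$ consists of $q$ copies of $N^\circ$ joined along their open legs. For each copy, the rest of the network is an unsigned cap. So we may replace the copies, one after another, by $\sum_ix_iN_i$ without changing the value. The result is a combination of closed networks with at most $Cq$ vertices. Hence \eqref{eq:delete} gives
\[
|\det H^{Y[q]}|\le\Big(C\sum_i|x_i|\Big)^q .
\]
Since $H$ is regular, the left-hand side equals $\pdet H^{Y[q]}$. Take $q$-th roots and apply Lemma~\ref{lem:cover}. Using \eqref{eq:mahler} and the bound on the number of negative edges, we obtain
\[
|\det H^Y|\le C\,M(p)\le C\max_i|b_i(\Psi(N^\circ))| .
\]
Closing $N^\circ$ with a cap that attains the maximum gives the required unsigned modification.
\end{proof}

\begin{exmp}[Sharpness]\label{exa:sharp}
Let $d=1$ and $(Hu)(v)=u(v)-u(s_1v)$. Let $X$ consist of $j$ cycles of length $n/j$. Then $P_j=(n/j)^j$. On a signed cycle, $|\det H|$ is $0$ or $2$. A $Cj$-modification of $X$ has $O(j)$ cycles, so its determinant is at most $2^{O(j)}$. Thus a loss of order $j\log(n/j)$ in the exponent is unavoidable for large $n/j$. The example also shows that negative edges cannot be avoided for all rules.
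\end{exmp}

\section{Approximation of determinants and Brown measures}\label{sec:approx}

We now pass to the limit. Theorem~D is applied to a direct sum, and the upper bound of Lemma~\ref{lem:upper} then forces convergence for each summand. This handles several operators and several configurations on one graph.

\subsection{Convergence of determinants}
\begin{prop}\label{prop:det}
Let $(V_n,\sigma_n,\mu_n)$ be an le-convergent sofic model, and let $H_1,H_2,\dots$ be injective rules with $\Det H_i>0$. Then there is an le-convergent sofic model $(V_n',\sigma_n',\mu_n')$, consisting of cyclic covers of $o(|V_n|)$-modifications of the given graphs, such that
\[
\frac1{|V_n'|}\log\pdet H_i^{\rho_n}\to\log\Det H_i
\]
for all $i$ and all $\rho_n\in\supp\mu_n'$. The model can be chosen so that the same holds with $|\tors\coker_\Z H_i^{\rho_n}|$ in place of $\pdet H_i^{\rho_n}$ whenever $H_i$ has coefficients in $\Z$. If all $H_i$ are regular, the convergence of determinants can be achieved without covers.
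\end{prop}

\begin{proof}
We first fix $l\in\N$ and treat $H_1,\dots,H_l$.

\smallskip
\emph{Step 1: sampling configurations.}
Draw $\rho^1,\dots,\rho^l$ independently from $\mu_n$. For each vertex $v$, a variance estimate shows that the expected $D$-distance between $\frac1l\sum_a\delta_{\Pi_v\rho^a}$ and $(\Pi_v)_*\mu_n$ is at most $l^{-1/2}$. By Markov's inequality and le-convergence, we can therefore choose $\rho_n^1,\dots,\rho_n^l$ such that each sequence $(V_n,\sigma_n,\rho_n^a)$ is typical and
\begin{equation}\label{eq:local}
\limsup_{n\to\infty}\frac1{|V_n|}\sum_{v\in V_n}D\Big(\frac1l\sum_{a=1}^l\delta_{\Pi_v\rho_n^a},\ \mu\Big)\le2l^{-1/2}.
\end{equation}
Let $X_n$ be the graph $(V_n,\sigma_n)$ labeled by $(\rho_n^1,\dots,\rho_n^l)$, with alphabet $\cA^l$. Let $K$ be the rule over this alphabet which is the direct sum, over $i,a\le l$, of $H_i$ applied to the $a$-th coordinate. By Lemma~\ref{lem:upper}, the normalized singular value distribution of $K^{X_n}$ converges to $\nu=l\sum_{i\le l}\nu_{H_i}$. This measure has no atom at zero, and
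\[
\gamma:=\int\log t\,d\nu(t)=l\sum_{i\le l}\log\Det H_i
\]
is finite.

\smallskip
\emph{Step 2: modifying the graphs.}
Let $L\ge1$ bound the norms of all operators defined by $K$. Given $\delta\in(0,1)$, choose $\eta\in(0,1)$ with $\nu([0,\eta])<\delta$, and put $j=\lceil\delta|V_n|\rceil$. For large $n$, at most $j$ of the singular values $t$ of $K^{X_n}$ lie in $[0,\eta]$. Hence $P_j\ge L^{-j}\prod_t\max(t,\eta)$. Weak convergence gives
\[
\liminf_{n\to\infty}\frac1{|V_n|}\log P_j\ge\gamma-\delta\log L .
\]
Letting $\delta$ tend to zero slowly, we find $1\le j_n=o(|V_n|)$ with $\liminf|V_n|^{-1}\log P_{j_n}\ge\gamma$. Theorem~D now provides signed $o(|V_n|)$-modifications $Y_n$ of $X_n$, with boundedly many negative edges, such that
\[
\liminf_{n\to\infty}\frac1{|Y_n|}\log|\det K^{Y_n}|\ge\gamma .
\]

If all $H_i$ are regular, then so is $K$. For the statement without covers we take $Y_n$ unsigned and put $X_n'=Y_n$. For the general statement we put $X_n'=Y_n[q_n]$, where the prime $q_n$ is chosen by Lemma~\ref{lem:cover} for the $l^2$ summands of $K$. We take $q_n$ so large that all the $q_n$-th roots in that lemma are within a factor $2$ of their limits. In both cases, using \eqref{eq:mahler} in the second, we get
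\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1{|X_n'|}\log\pdet K^{X_n'}\ge\gamma .
\end{equation}

The graph $X_n'$ is an $o(|X_n'|)$-modification of a disjoint union of copies of $X_n$. So each of its $l$ labelings is typical, and \eqref{eq:local} continues to hold. The expression in \eqref{eq:lower} is a sum of $l^2$ terms. By Lemma~\ref{lem:upper}, the term belonging to $(i,a)$ has upper limit at most $\log\Det H_i$. These bounds add up to $\gamma$, so every term converges to its bound. In the case of covers, the choice of $q_n$ shows that the normalized logarithms of the torsion have the same limits for the rules with integer coefficients.

\smallskip
\emph{Step 3: letting $l$ grow.}
Carry out the construction for every $l$, and choose $l=l(n)\to\infty$ slowly enough that the following quantities are at most $1/l$ for all large $n$:
\begin{itemize}
\item the relative size of the modification,
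\item the errors in the definition of a sofic approximation for all words in $B_l$,
\item the distances of the $l$ empirical distributions from $\mu$,
\item the errors in the finitely many limits established in Step~2.
\end{itemize}
We also require the average in \eqref{eq:local}, taken on $X_n'$, to be at most $3l^{-1/2}$. Let $(V_n',\sigma_n')$ be the graph underlying $X'_n$, and let $\mu_n'$ be the average of the point masses at its $l$ labelings. This model is le-convergent and has the asserted properties.
\end{proof}

\subsection{Convergence of eigenvalue distributions}
The passage from determinants to eigenvalues is the usual argument with logarithmic potentials. We only have to check that countably many values of $z$ suffice.

\begin{proof}[Proof of Theorems A and B]
For $H\in\cH$, let $\Omega_H$ be the set of all $z\in\C$ such that $H-z$ is regular and $u_H(z)>-\infty$. Its complement has Lebesgue measure zero. Every subset of $\C\times\R$ is separable. So there is a countable set $Z_H\subseteq\Omega_H$ such that the graph of $u_H$ over $Z_H$ is dense in its graph over $\Omega_H$.

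Apply Proposition~\ref{prop:det} to the rules $H-z$ with $H\in\cH$ and $z\in Z_H$, together with the injective rules in $\cH$ of positive determinant. For Theorem~A we include only the regular ones among the latter, so that no covers are needed. This gives the determinant statements when $\Det H>0$. When $\Det H=0$ they follow from Lemma~\ref{lem:upper}. An integer matrix has $\pdet\ge1$, so Lemma~\ref{lem:upper} also shows that $\Det H\ge1$ for rules with integer coefficients. The torsion statement is therefore covered.

It remains to prove (i). Let $\beta_n$ be the empirical eigenvalue distribution of $H^{\rho_n}$, and put
\[
u_n(z)=m\int\log|z-\lambda|\,d\beta_n(\lambda)=\frac1{|V_n'|}\log|\det(H^{\rho_n}-z)| .
\]
The measures $\beta_n$ are supported in a fixed disc. Let $\beta$ be the weak limit of a subsequence, and put $u(z)=m\int\log|z-\lambda|\,d\beta(\lambda)$. Along this subsequence $u_n\to u$ in $L^1_{\rm loc}(\C)$. By Lemma~\ref{lem:upper} we have $\limsup u_n\le u_H$ on $\Omega_H$. Hence $u\le u_H$ almost everywhere.

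For $z\in Z_H$, upper semicontinuity of $\log|z-\cdot|$ gives $u(z)\ge\lim u_n(z)=u_H(z)$. For $z\in\Omega_H$, choose $z_k\in Z_H$ with $z_k\to z$ and $u_H(z_k)\to u_H(z)$. Since $u$ is upper semicontinuous,
\[
u(z)\ge\limsup_{k\to\infty} u(z_k)\ge u_H(z).
\]
Thus $u=u_H$ almost everywhere. Taking distributional Laplacians in \eqref{eq:brown} gives $\beta=\beta_H$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Take $\cA$ to be a single letter, so that every sofic approximation is an le-convergent model. Fix a section $\iota\colon G\to\F$ of $\pi$ with $\iota(e)=e$. A matrix $A=\sum_gA_gg$ lifts to $\widetilde A=\sum_gA_g\iota(g)$. If $A$ is square, then $\widetilde A$ is the rule with coefficients $h_{\iota(g)^{-1}}=A_g$. It acts as $A$ over $G$, and as $(\sigma\circ\iota)(A)$ on a graph $(V,\sigma)$.

Apply Theorem~B to these rules, and to the rules $\widetilde A^*\widetilde A$ for rectangular $A$. This family is countable. Since $\pdet(B^*B)=(\pdet B)^2$ for every finite matrix $B$, and likewise $\Det(A^*A)=(\Det A)^2$, the sofic approximation $\sigma'_n\circ\iota$ has the asserted properties.
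\end{proof}

\section{Supplement: An estimate for invariant tensors}\label{sec:supplement}

Here we prove the estimate used in Step~2 of the closing lemma. By Hilbert's finiteness theorem and polarization, a non-zero invariant tensor is detected by a product of invariant forms of bounded degree. The point is that this can be done with only an exponential loss. All tensors in this section are ungraded.

\begin{prop}\label{prop:invariants}
Let $U$ be a finite-dimensional rational representation of a complex reductive group $\cS$, equipped with an inner product. There are a constant $C$ and a finite set $\mathcal B$ of invariant multilinear forms on $U$ with the following property. For every $k\ge1$ and every non-zero invariant $\Psi\in U^{\otimes k}$, there are a partition of $\{1,\dots,k\}$ into ordered blocks $I$ and forms $b_I\in\mathcal B$ such that
\[
\Big|\Big(\bigotimes_Ib_I\Big)(\Psi)\Big|\ge C^{-k}\|\Psi\| .
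\]
\end{prop}

Changing the inner product changes $\|\Psi\|$ by at most a factor $C^k$. So we may assume that it is invariant under a maximal compact subgroup $\mathcal K$ of $\cS$. Let $n=\dim U$. The algebra of invariant polynomials on $U^n$ has finitely many non-constant generators $f_1,\dots,f_p$, and we take each of them homogeneous in each of the $n$ vector variables. For $\alpha\in\N_0^p$ we write $f^\alpha=\prod_if_i^{\alpha_i}$.

\begin{lem}\label{lem:coefficients}
There is a constant $C$ with the following property. Let $Q$ be an invariant polynomial on $U^n$ which is homogeneous in each vector variable, has total degree $k\ge1$, and satisfies $|Q|\le1$ on the unit ball. Then $Q=\sum_\alpha c_\alpha f^\alpha$, where every $f^\alpha$ has the multidegree of $Q$ and $\sum_\alpha|c_\alpha|\le C^k$.
\end{lem}

\begin{proof}
The image $Z$ of the quotient map $f=(f_1,\dots,f_p)$ is a closed subvariety of $\C^p$, see \cite{PV94}. We first show that the image of the unit ball is a neighborhood of $0$ in $Z$. As in \cite{KN79}, consider the closed cone $\mathcal M$ of vectors which have minimal norm in their $\cS$-orbit. If $f(u)=0$, then $0$ lies in the closure of the orbit of $u$. So $f$ does not vanish on $\mathcal M\setminus\{0\}$. By compactness and homogeneity, there is $c\in(0,1]$ such that $\max_i|f_i(u)|\ge c$ for all $u\in\mathcal M$ with $\|u\|\ge1$.

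Let $\Delta\subseteq\C^p$ be the open polydisc of radius $c$. For $y\in Z\cap\Delta$, a point of minimal norm in $f^{-1}(y)$ belongs to $\mathcal M$, and hence to the unit ball. Writing $Q=g\circ f$ with a polynomial $g$, we conclude that $|g|\le1$ on $Z\cap\Delta$.

By Cartan's Theorem~B, restriction of holomorphic functions from $\Delta$ to $Z\cap\Delta$ is a continuous surjection of Fr\'echet spaces, see \cite{GR65}. The open mapping theorem gives a constant $C_0$ such that every holomorphic function bounded by $1$ on $Z\cap\Delta$ has an extension bounded by $C_0$ on the closed polydisc of radius $c/2$. Let $\sum_\alpha c_\alpha y^\alpha$ be such an extension of $g$. Cauchy's estimates give $|c_\alpha|\le C_0(2/c)^{|\alpha|}$.

Near the origin we have $Q=\sum_\alpha c_\alpha f^\alpha$. Keep only the terms with the multidegree of $Q$. They satisfy $|\alpha|\le k$, and there are at most $(k+1)^p$ of them.
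\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariants}]
Let $\mathcal B$ consist of the full polarizations of $f_1,\dots,f_p$. Fix an orthonormal basis $e_1,\dots,e_n$ of $U$. There are indices $i_1,\dots,i_k$ such that
\[
|\langle e_{i_1}\otimes\dots\otimes e_{i_k},\Psi\rangle|\ge n^{-k/2}\|\Psi\|,
\]
where the inner product is linear in its second argument. Define the multilinear form
\[
B(x_1,\dots,x_k)=\int_{\mathcal K}\prod_{a=1}^k\langle e_{i_a},hx_a\rangle\,dh .
\]
It is $\mathcal K$-invariant, and hence $\cS$-invariant. It is symmetric under the group $\Gamma$ of permutations of $\{1,\dots,k\}$ which preserve the function $a\mapsto i_a$. Since $\Psi$ is invariant, $|B(\Psi)|\ge n^{-k/2}\|\Psi\|$.

The polynomial $Q(u_1,\dots,u_n)=B(u_{i_1},\dots,u_{i_k})$ satisfies the assumptions of Lemma~\ref{lem:coefficients}. Write $Q=\sum_\alpha c_\alpha f^\alpha$ as in that lemma. Each $f^\alpha$ has the multidegree of $Q$. So there is a product $B_\alpha$ of forms from $\mathcal B$, over a partition of $\{1,\dots,k\}$, such that
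\[
B_\alpha(u_{i_1},\dots,u_{i_k})=f^\alpha(u_1,\dots,u_n).
\]
By polarization, a $\Gamma$-symmetric multilinear form is determined by its values at the tuples $(u_{i_1},\dots,u_{i_k})$. Therefore
\[
B=\sum_\alpha c_\alpha\,\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}B_\alpha\circ\gamma .
\]
Evaluate this identity at $\Psi$. As $\sum_\alpha|c_\alpha|\le C^k$, one of the product forms $B_\alpha\circ\gamma$ takes a value of modulus at least $C^{-k}n^{-k/2}\|\Psi\|$.
\end{proof}

\end{document}
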